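\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{adef}{Definition}
\newtheorem*{mainagain}{Theorem \ref{main}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Relative Poincar\'e series of second order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Imamo\u{g}lu and O'Sullivan showed that relative Poincar\'e series twisted by a homomorphism are second-order cusp forms. We derive their theorem, under a weaker hypothesis, from one unfolding inequality. Truncating the twist removes the need to estimate it at the cusps.
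\end{abstract}

\section{Introduction}

Fix a discrete subgroup $\Ga$ of $\mathrm{PSL}_2(\RR)$ of finite covolume and an even integer $k\geqslant 4$. The upper half plane $\HH$ has coordinate $z=x+iy$ and invariant measure $d\mu z=y^{-2}\,dx\,dy$. For a matrix $\g\in\mathrm{SL}_2(\RR)$ with bottom row $(c,d)$ put $(f|_k\g)(z):=(cz+d)^{-k}f(\g z)$. A \emph{scaling matrix} for a cusp of $\Ga$ is an element $\sigma\in\mathrm{SL}_2(\RR)$ that sends $\infty$ to the cusp and conjugates its stabilizer to the group of integer translations. A function $f$ \emph{decays rapidly} at the cusp if, for some $\varepsilon>0$, we have $f|_k\sigma\ll e^{-\varepsilon y}$ for all $x$ and all large $y$.

\begin{adef}
Put $S^0_k:=\{0\}$. For $n\geqslant1$, a holomorphic function $f$ on $\HH$ belongs to $S^n_k$, the space of cusp forms of order $n$, when
\begin{enumerate}
\item $f|_k\g-f\in S^{n-1}_k$ for every $\g\in\Ga$,
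\item $f|_k\pi=f$ for every parabolic $\pi\in\Ga$,
\item $f$ decays rapidly at every cusp.
\end{enumerate}
\end{adef}

Thus $S_k:=S^1_k$ consists of the ordinary cusp forms. Throughout, $\Ga_0$ is a subgroup of $\Ga$ and $\phi$ is a holomorphic function on $\HH$ with $\phi|_k\g=\phi$ for $\g\in\Ga_0$. To a function $L$ on $\Ga_0\backslash\Ga$ we attach the relative Poincar\'e series
$$
P[\phi,L]:=\sum_{\g\in\Ga_0\backslash\Ga}L(\g)\,\phi|_k\g,
\qquad P[\phi]:=P[\phi,1].
$$

Write $\Hom_0(\Ga,\CC)$ for the space of homomorphisms $\Ga\to\CC$ that kill all parabolic elements. The Eichler--Shimura isomorphism in weight $2$ says that each $L$ in this space determines a unique pair $f^+,f^-\in S_2$ whose primitives $\Lambda^\pm_L(z):=\int_i^z f^\pm(w)\,dw$ satisfy
\begin{equation}\label{es}
\Lambda_L(\g z)-\Lambda_L(z)=L(\g),\qquad\text{where}\quad
\Lambda_L:=\Lambda_L^++\overline{\Lambda_L^-}.
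\end{equation}
Our subject is the following result of Imamo\u{g}lu and O'Sullivan \cite[Theorem 2]{IO}.

\begin{theorem}\label{original}
Suppose that $L\in\Hom_0(\Ga,\CC)$ vanishes on $\Ga_0$ and that
\begin{equation}\label{oldhyp}
\int_D\bigl(1+|\Lambda^+_L(z)|+|\Lambda^-_L(z)|\bigr)\,|\phi(z)|\,y^{k/2}\,d\mu z<\infty
\end{equation}
for some measurable fundamental domain $D$ of $\Ga_0$. Then $P[\phi,L]$ is absolutely and uniformly convergent on compact sets, and its sum lies in $S^2_k$.
\end{theorem}

The proof in \cite[Sections 5, 8.1]{IO} starts from a weight $k$ mean value formula on hyperbolic balls, which gives the first-order theorem together with a global bound for $y^{k/2}|P[\phi]|$. The series $P[\phi,L]$ is then split into four pieces. The first-order theorem is applied to three of them, and its proof is run again for the fourth, which is not holomorphic. Lastly $\Lambda^\pm_L$ are bounded on a fundamental domain for $\Ga$, and the resulting decay is transferred from the cusps of that domain to all the others.

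We replace these steps with a single inequality, (\ref{key}) below, which treats the first and second orders together. Forms of weight $2$ play no part in the argument, and so it proves more.

\begin{theorem}\label{main}
Suppose that $L\in\Hom_0(\Ga,\CC)$ vanishes on $\Ga_0$. Let $\Lambda:\HH\to\CC$ be any continuous function with $\Lambda(\g z)-\Lambda(z)=L(\g)$ for all $\g\in\Ga$ and $z\in\HH$, and assume
$$
I:=\int_{\Ga_0\backslash\HH}\bigl(1+|\Lambda(z)|\bigr)\,|\phi(z)|\,y^{k/2}\,d\mu z<\infty.
$$
Then $P[\phi]$ and $P[\phi,L]$ are absolutely and uniformly convergent on compact sets, with $P[\phi]\in S_k$ and $P[\phi,L]\in S^2_k$.
\end{theorem}

The integrand here is $\Ga_0$-invariant. Theorem \ref{original} follows on taking $\Lambda=\Lambda_L$, because $|\Lambda_L|\leqslant|\Lambda_L^+|+|\Lambda_L^-|$. The choice $L=0$, $\Lambda=0$ gives the classical first-order theorem \cite[Theorem 1]{IO}.

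Proving convergence by unfolding an integral and applying the mean value property is a classical method; see Miyake \cite[\S2.6]{Mi}. The argument closest to ours is that of \v{Z}unar \cite[Proposition 4.1]{Zu}, who also deduces the vanishing of Fourier coefficients from integrability, as we do. Both authors work with unitary twists, whereas a non-zero homomorphism $L$ is unbounded. We add two observations. On a compact set the triangle inequality bounds $L(\g)$ by the weight already present in $I$, so the series need not be split. At a cusp, discarding the terms with $|L(\g)|>T$ preserves periodicity, and this reduces the question of decay to the case of a bounded twist.

Section \ref{rel} contains the whole proof. In section \ref{three} one estimate verifies the hypothesis for the parabolic, hyperbolic and elliptic series, and in section \ref{higher} we note what the truncation gives in higher order.

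\section{Relative Poincar\'e series}\label{rel}

\subsection{}
For $E\subseteq\HH$ let $n(E)$ be the number of $\g\in\Ga$ for which $\g E$ meets $E$. We use two basic properties of discrete groups \cite[\S1.5 and Corollary 1.7.5]{Mi}. First, $n(E)<\infty$ when $E$ is compact. Second, if $\sigma$ is a scaling matrix and $Y>0$ is large enough, then
\begin{equation}\label{strip}
n(\sigma V)=1\qquad\text{for}\quad V:=\{z:\ 0\leqslant x<1,\ y>Y\}.
\end{equation}

\begin{lemma}\label{unfold}
Let $\psi\geqslant0$ be measurable and $\Ga_0$-invariant, and let $E$ be measurable with $n(E)<\infty$. Then
$$
\sum_{\g\in\Ga_0\backslash\Ga}\int_{\g E}\psi\,d\mu\leqslant n(E)\int_{\Ga_0\backslash\HH}\psi\,d\mu.
$$
\end{lemma}

\begin{proof}
Let $D$ be a fundamental domain for $\Ga_0$. Cut each $\g E$ along the $\Ga_0$-translates of $D$ and move the pieces into $D$. The left side becomes $\sum_{\g\in\Ga}\int_{D\cap\g E}\psi\,d\mu$. If a point lies in both $\g_1E$ and $\g E$ then $\g_1^{-1}\g E$ meets $E$, so no point is counted more than $n(E)$ times.
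\end{proof}

\subsection{}

\begin{mainagain}
Suppose that $L\in\Hom_0(\Ga,\CC)$ vanishes on $\Ga_0$, that $\Lambda$ is continuous with $\Lambda(\g z)-\Lambda(z)=L(\g)$, and that $I<\infty$. Then $P[\phi]$ and $P[\phi,L]$ are absolutely and uniformly convergent on compact sets, with $P[\phi]\in S_k$ and $P[\phi,L]\in S^2_k$.
\end{mainagain}

\begin{proof}
All sums over $\g$ run through $\Ga_0\backslash\Ga$. Since $|\phi(\g z)|\operatorname{Im}(\g z)^{k/2}=|(\phi|_k\g)(z)|\,y^{k/2}$, Lemma \ref{unfold} applied to the integrand of $I$ reads
\begin{equation}\label{key}
\sum_\g\int_E\bigl(1+|\Lambda(\g z)|\bigr)\,\bigl|(\phi|_k\g)(z)\bigr|\,y^{k/2}\,d\mu z\leqslant n(E)\,I.
\end{equation}

{\bf Convergence.} Let $B'\subset B\subset\HH$ be concentric closed Euclidean discs of radii $r$ and $2r$. The mean value property gives $\sup_{B'}|h|\leqslant(\pi r^2)^{-1}\int_B|h|\,dx\,dy$ for holomorphic $h$. As $\Lambda$ and $y^{\pm1}$ are bounded on $B$, we have
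$$
1+|L(\g)|\leqslant1+|\Lambda(z)|+|\Lambda(\g z)|\ll\bigl(1+|\Lambda(\g z)|\bigr)\,y^{k/2-2}
$$
uniformly for $z\in B$ and $\g\in\Ga$. Hence (\ref{key}) with $E=B$ yields
$$
\sum_\g\bigl(1+|L(\g)|\bigr)\sup_{z\in B'}\bigl|(\phi|_k\g)(z)\bigr|\ll n(B)\,I<\infty.
$$
Both series therefore converge as claimed, and their sums are holomorphic.

\medskip
{\bf Transformation.} For $\delta\in\Ga$, the substitution $\g\mapsto\g\delta^{-1}$ shows that
$$
P[\phi]|_k\delta=P[\phi],\qquad P[\phi,L]|_k\delta-P[\phi,L]=-L(\delta)P[\phi].
$$
The last expression is zero for parabolic $\delta$. We are left to prove that both series decay rapidly.

\medskip
{\bf Decay.} Let $\lambda$ be either of the functions $1$ and $L$. Fix a cusp with scaling matrix $\sigma$, and for $T>0$ put
$$
F_T:=\sum_{\g\,:\ |\lambda(\g)|\leqslant T}\lambda(\g)\,\phi|_k\g\sigma.
$$
Multiplying $\g$ on the right by a parabolic element does not change $\lambda(\g)$. So $z\mapsto z+1$ permutes the terms, and the holomorphic function $F_T$ has an expansion $\sum_{m\in\ZZ}b_T(m)e^{2\pi imz}$. For $m\leqslant0$ and every $y>0$,
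$$
|b_T(m)|=\left|\int_0^1F_T(z)\,e^{-2\pi imz}\,dx\right|\leqslant\int_0^1|F_T(z)|\,dx.
$$
Integrate this in $y$, and use (\ref{strip}) and (\ref{key}) with $E=\sigma V$:
$$
\int_Y^\infty|b_T(m)|\,y^{k/2-2}\,dy
\leqslant T\sum_\g\int_{\sigma V}\bigl|(\phi|_k\g)(z)\bigr|\,y^{k/2}\,d\mu z\leqslant TI.
$$
Since $\int_Y^\infty y^{k/2-2}\,dy$ diverges, $b_T(m)=0$ for all $m\leqslant0$. As $T\to\infty$ we have $F_T\to P[\phi,\lambda]|_k\sigma$ uniformly on compact sets, so the Fourier coefficients of the limit also vanish for $m\leqslant0$. Thus $P[\phi,\lambda]|_k\sigma\ll e^{-2\pi y}$ as $y\to\infty$.
\end{proof}

\noindent
{\it Remark.} The proof uses only that $\Ga$ is discrete and that $k\geqslant2$ is even. It also avoids a difficulty with the splitting in \cite{IO}: the separate functions $\Lambda^\pm_L$ need not be $\Ga_0$-invariant. For instance, let $\Ga_0$ be generated by a hyperbolic element $\g_0$, and let $f^+=f^-$ have period $i$ along $\g_0$. Then $L(\g_0)=0$ but $\Lambda^+_L(\g_0z)=\Lambda^+_L(z)+i$, so the piece $\sum_\g\Lambda_L^+(\g z)(\phi|_k\g)(z)$ depends on the coset representatives. For the same reason we specified a domain $D$ in (\ref{oldhyp}).

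\section{Parabolic, hyperbolic and elliptic series}\label{three}

The series of Petersson, described in \cite[Sections 2--4]{IO}, come from three choices of $\Ga_0$ and $\phi$. Replacing $\Ga$ by $\sigma^{-1}\Ga\sigma$ and each function $f$ by $f|_k\sigma$, for $\sigma\in\mathrm{SL}_2(\RR)$, respects all our definitions. Up to such a change and a constant factor, the three choices and their fundamental domains $D$ are as follows. In each case $m$ is an integer.
\begin{enumerate}
\item {\it Parabolic.} Here $\Ga_0$ is generated by $z\mapsto z+1$, and
$$
\phi(z)=e^{2\pi imz}\quad(m\geqslant1),\qquad D=\{z\in\HH:\ 0\leqslant x<1\}.
$$
\item {\it Hyperbolic.} Here $\Ga_0$ is generated by $z\mapsto\xi^2z$ with $\xi>1$, and
$$
\phi(z)=z^{-k/2+\pi im/\log\xi},\qquad D=\{z\in\HH:\ 1\leqslant|z|<\xi^2\}.
$$
\item {\it Elliptic.} Here $\Ga_0$ is the stabilizer, of order $N\geqslant2$, of a point $z_0\in\HH$. With $w=(z-z_0)/(z-\overline{z_0})$,
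$$
\phi(z)=\frac{w^{Nm-k/2}}{(z-\overline{z_0})^{k}}\quad(Nm\geqslant k/2),\qquad
D=\{z\in\HH:\ |\arg(-w)|\leqslant\pi/N\}.
$$
\end{enumerate}
The next result is the application given in \cite[Section 8.2]{IO}. Its parabolic case is due to Diamantis and O'Sullivan \cite[Proposition 4.2]{DO}.

\begin{theorem}
Let $L\in\Hom_0(\Ga,\CC)$, and in case {\rm(ii)} assume that $L$ vanishes on $\Ga_0$. Then $P[\phi]\in S_k$ and $P[\phi,L]\in S^2_k$ in all three cases.
\end{theorem}

\begin{proof}
In cases (i) and (iii), $L$ vanishes on $\Ga_0$ because this group is parabolic or finite. We claim that $D$ always lies in a strip $|x|\leqslant C$ and that $\phi\ll e^{-y}$ on $D$. This is clear in (i). In the other two cases $D$ is a bounded set on which $\phi$ is bounded. To see this in (iii), note that $z=(z_0-\overline{z_0}w)/(1-w)$ with $|w|<1$ and $\operatorname{Re}w\leqslant0$, and that $|z-\overline{z_0}|>\operatorname{Im}z_0$.

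The functions $y|f^\pm(z)|$ are $\Ga$-invariant and tend to $0$ at the cusps, so they are bounded. As in \cite{IO}, integrating $f^\pm$ from $i$ to $x+i$ and on to $x+iy$ gives $\Lambda_L(z)\ll1+|\log y|$ in the strip. With $\Lambda=\Lambda_L$ from (\ref{es}) we obtain
$$
I\ll\int_0^\infty\bigl(1+|\log y|\bigr)\,e^{-y}\,y^{k/2-2}\,dy,
$$
which is finite since $k>2$. Now apply Theorem \ref{main}.
\end{proof}

\section{Higher-order forms}\label{higher}

In \cite[Section 10]{IO} it is proposed to construct forms of order $n$ from twists whose $n$th differences vanish. Our proof of decay used neither $\Lambda$ nor the additivity of $L$, so it applies to such series too.

For a function $L$ on $\Ga_0\backslash\Ga$ and $\delta\in\Ga$ put $L_\delta(\g):=L(\g\delta^{-1})-L(\g)$. Set $\mathcal L^0:=\{0\}$. For $n\geqslant1$ let $\mathcal L^n$ consist of those $L$ with $L_\delta\in\mathcal L^{n-1}$ for all $\delta\in\Ga$ and $L_\pi=0$ for all parabolic $\pi\in\Ga$.

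\begin{prop}
Suppose that $\int_{\Ga_0\backslash\HH}|\phi(z)|\,y^{k/2}\,d\mu z<\infty$ and $L\in\mathcal L^n$. If $\sum_\g|L(\g)(\phi|_k\g)(z)|$ converges uniformly on compact sets, then $P[\phi,L]\in S^n_k$.
\end{prop}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. The substitution $\g\mapsto\g\delta^{-1}$ shows that $L_\delta$ inherits the convergence hypothesis and that
$$
P[\phi,L]|_k\delta-P[\phi,L]=P[\phi,L_\delta].
$$
The right side lies in $S^{n-1}_k$ and is zero for parabolic $\delta$. Inequality (\ref{key}) holds with $\Lambda=0$, and the last step in the proof of Theorem \ref{main} then gives rapid decay, with $\lambda=L$.
\end{proof}

For an integrable $\phi$ and a twist in $\mathcal L^n$, convergence is therefore the only point that has to be checked, whatever the order.

\begin{thebibliography}{9}

\bibitem{DO}
N.~Diamantis and C.~O'Sullivan, The dimensions of spaces of holomorphic second-order automorphic forms and their cohomology, {\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 5629--5666.

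\bibitem{IO}
\"O.~Imamo\u{g}lu and C.~O'Sullivan, Parabolic, hyperbolic and elliptic Poincar\'e series, {\it Acta Arith.} {\bf 139} (2009), 199--228. Our numbering and comments refer to the preprint arXiv:0806.4398.

\bibitem{Mi}
T.~Miyake, {\it Modular Forms}, Springer, Berlin, 2006.

\bibitem{Zu}
S.~\v{Z}unar, Non-vanishing of vector-valued Poincar\'e series, arXiv:2007.16159.

\end{thebibliography}

\end{document}
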